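\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\1{{\bf 1}}
\def\pf{{\medskip\noindent {\bf Proof. }}}
\def\qed{{\hfill $\Box$ \bigskip}}
\def\bR{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\eps{\varepsilon}
\def\ee{{\bf e}}

\begin{document}
\allowdisplaybreaks

\title{\Large \bf Connectedness of the range of L\'evy processes\\ with Gaussian components}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a L\'evy process in $\bR^d$, $d\ge 2$, with a non-degenerate Gaussian component and an arbitrary L\'evy measure $\nu$. We determine when the closed range of $X$ over a bounded time interval can be connected. Either the range is almost surely a finite union of continuous curves and is connected with positive probability, or it almost surely has infinitely many components. For $d=2$ the first case occurs if and only if $\int_{0+} r\,\nu(|z|>r)^2(\log r)^{-2}dr<\infty$. For $d=3$ it occurs if and only if $\int(1\wedge|z|^{\xi_3})\,\nu(dz)<\infty$, where $\xi_3$ is the Brownian intersection exponent. For $d\ge4$ it occurs if and only if $\nu$ is finite.

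In particular, the planar process generated by $\Delta+\Delta^{\alpha/2}$, whose jump times are dense, has a path connected range with positive probability if and only if $\alpha\le 1$. In $\bR^3$ the condition is $\alpha<\xi_3$.
\end{abstract}

\bigskip
\noindent {\bf AMS 2020 Mathematics Subject Classification}: Primary 60G17, 60G51; Secondary 60J45, 60J65

\bigskip\noindent
{\bf Keywords and Phrases}: L\'evy process, Brownian motion, stable process, range, local connectedness, intersection exponent, cut time

\section{Introduction}

The size of the range of a L\'evy process is well understood. There are general criteria for it to have positive Lebesgue measure \cite{K1}, a formula for its Hausdorff dimension \cite{P}, and criteria for the existence of multiple points \cite{FS}. Less is known about its topology. On the line, the study of this question goes back to Kesten \cite{K2}, who found L\'evy processes whose closed range has positive measure but contains no interval. Barlow \cite{B} proved a zero-one law for this property, and Mountford and Port \cite{MP} settled the case of bounded variation.

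In dimension $d\ge2$, the most basic topological question is whether the range is connected. When the L\'evy measure is finite, the range is a finite union of curves. When it is infinite, the path is discontinuous on every time interval. A jump need not disconnect the range, however, because the parts of the path before and after it may meet elsewhere. The problem is to decide whether self-intersections can repair all but finitely many of the jumps. To our knowledge this has not been decided even for the sum of a Brownian motion and an independent stable process.

In this paper we solve the problem for every L\'evy process in $\bR^d$, $d\geq 2$, whose Gaussian covariance matrix is invertible. No symmetry, scaling or absolute continuity is required of the jumps.

We first set up the notation. Let $X$ be such a process, with $X_0=0$ and L\'evy measure $\nu$, and put $N(r):=\nu(\{z:|z|>r\})$. For a c\`adl\`ag path $Z$ and $a<b$, let
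$$
Z[a,b]:=\hbox{the closure of }\{Z_s: a\le s<b\}.
$$
This compact set contains $Z_a$ and $Z_{b-}$. For fixed $t$, $X[0,t]$ is almost surely the usual closed range of $X$ over $[0,t]$.

Our answer involves the intersection exponents of Brownian motion. In the next theorem, the two-sided estimate is due to Lawler \cite{L1}, the value of $\xi_2$ to Lawler, Schramm and Werner \cite{LSW}, the bounds on $\xi_3$ to Burdzy and Lawler \cite{BL}, and the case $d\ge4$ to Dvoretzky, Erd\H{o}s and Kakutani \cite{DEK}.

\begin{thm}\label{T:BM}
Let $B$ and $B'$ be independent standard Brownian motions in $\bR^d$ starting from $0$. For $d=2,3$ there are $\xi_d>0$ and $C_1\ge1$ such that for all $z\ne0$ and $t>0$,
$$
C_1^{-1}\Big(1\wedge\frac{|z|}{\sqrt t}\Big)^{\xi_d}\le
\P\big(B[0,t]\cap(z+B'[0,t])=\emptyset\big)
\le C_1\Big(1\wedge\frac{|z|}{\sqrt t}\Big)^{\xi_d}.
$$
Moreover $\xi_2=5/4$ and $1/2\le\xi_3<1$. For $d\ge4$ the probability above equals $1$.
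\end{thm}

Consider the following condition on $\nu$:
\begin{equation}\label{e:C}
\begin{cases}
\displaystyle\int_0^{1/2}\frac{r\,N(r)^2}{(\log r)^2}\,dr<\infty &\hbox{when } d=2,\\[3mm]
\displaystyle\int_{\bR^3}\big(1\wedge|z|^{\xi_3}\big)\,\nu(dz)<\infty &\hbox{when } d=3,\\[3mm]
\nu(\bR^d)<\infty &\hbox{when } d\ge4.
\end{cases}
\end{equation}
Recall that a Peano continuum is a compact, connected and locally connected metric space. By the Hahn--Mazurkiewicz theorem, these spaces are exactly the metric continuous images of $[0,1]$. Our main result is the following.

\begin{thm}\label{t:main}
Let $d\ge2$ and let $X$ be a L\'evy process in $\bR^d$ whose Gaussian covariance matrix is invertible.
\begin{description}
\item{\rm (i)} Suppose that \eqref{e:C} holds. Then for every $t>0$, $X[0,t]$ is almost surely locally connected, and so is a union of finitely many disjoint Peano continua. The probability that $X[0,t]$ is connected is positive for every $t>0$ and tends to $1$ as $t\to0$.
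\item{\rm (ii)} Suppose that \eqref{e:C} fails. Then for every $t>0$, $X[0,t]$ almost surely has infinitely many connected components.
\end{description}
\end{thm}

\begin{remark}\rm
\begin{description}
\item{(i)} The tests for $d=2$ and $d=3$ come from different mechanisms. In $\bR^3$, a single jump $z$ separates the past from the future with probability of order $|z|^{\xi_3}$. In the plane, where $\xi_2>1$, pairs of jumps matter first. In unit time there are about $r^2N(r)^2$ pairs of jumps larger than $r$ that occur within time $r^2$ of each other. The piece of path between two such jumps is missed by both the past and the future with probability of order $(\log r)^{-2}$.
\item{(ii)} In the plane, \eqref{e:C} is strictly weaker than bounded variation of the jump part. In $\bR^3$ it is strictly stronger.
\item{(iii)} We do not treat degenerate Gaussian components. In case (ii) we also do not decide whether some component has more than one point.
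\end{description}
\end{remark}

For an $\alpha$-stable L\'evy measure, $N(r)$ is a constant multiple of $r^{-\alpha}$. This gives the following special case, which includes the processes generated by $\Delta+a\Delta^{\alpha/2}$, $a>0$.

\begin{cor}
Let $X$ be the sum of a Brownian motion in $\bR^d$ and an independent non-deterministic $\alpha$-stable process, $0<\alpha<2$. Then $X[0,1]$ is a Peano continuum with positive probability if $d=2$ and $\alpha\le1$, or if $d=3$ and $\alpha<\xi_3$. In all other cases with $d\ge2$, it almost surely has infinitely many components.
\end{cor}

The main tool is Lemma \ref{l:comp}, which compares $X$ and Brownian motion, both killed on a compact set, with an error that does not depend on the set. This lets us take the set to be the range of another process, and so transfer Theorem \ref{T:BM} to $X$. The closest results we know are those of Lawler \cite{L2}, who transferred Theorem \ref{T:BM} to simple random walk, and of Peres and Sousi \cite{PS}, who compared hitting probabilities up to multiplicative constants for Brownian motion with a $1/2$-H\"older drift.

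For part (i) we look only at the shortest piece of path in a partition of the range. This reduces the problem to first moment bounds for at most three jumps. For part (ii) in the plane we prove a law of large numbers for isolated pieces, in the spirit of the one for sites visited exactly once by a planar random walk \cite{ET,F}. In $\bR^3$ we use the second moment method, as Lawler \cite{L1} did for Brownian cut times.

Condition \eqref{e:C} is unchanged by invertible linear maps of space and by linear changes of time. We therefore assume from now on that
$$
X=B+Y,
$$
where $B$ is a standard Brownian motion and $Y$ is an independent L\'evy process without Gaussian component. For any $\eps\in(0,1]$, $Y$ is the sum of a drift, a compound Poisson process and a martingale with second moment $t\int_{|z|\le\eps}|z|^2\nu(dz)$. Hence
\begin{equation}\label{e:Y}
\P(|Y_t|>\rho)\le \frac{ct}{\rho^{2}}\quad(0<\rho\le1),\qquad
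t^{-1/2}\sup_{s\le t}|Y_s|\to0\ \hbox{ in probability as } t\to0 .
\end{equation}
When convenient, $X$ is extended to all real times with stationary independent increments.

We write $p_t$ and $P_t$ for the density and the semigroup of $B$, and $\|\cdot\|$ for the supremum norm. The symbols $\ee_r$ and $\ee_r'$ denote exponential random variables with mean $r^2$, independent of each other and of all processes. Constants in statements are numbered $C_1,C_2,\dots$. In proofs, $c$ is a positive constant that may change from line to line. Unless stated otherwise, constants may depend on the law of $X$.

\section{Non-intersection estimates}

For a compact set $K\subset\bR^d$, $r>0$ and a L\'evy process $Z$ starting from $0$, define
$$
T^Z_rf(x):=\E\big[f(x+Z_{\ee_r});\ (x+Z[0,\ee_r])\cap K=\emptyset\big].
$$
Put
$$
\eta(r):=\int_0^\infty e^{-t/r^2}\Big(\frac1t+\frac1{r^2}\Big)\,\E\Big[1\wedge\frac{|Y_t|}{\sqrt t}\Big]dt .
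$$

\begin{lemma}\label{l:comp}
There is $C_2=C_2(d)$ such that for every compact $K$, every $r>0$ and every Borel function $f$ with $0\le f\le1$,
$$
\|T^X_rf-T^B_rf\|\le C_2\,\eta(r).
$$
The same bound holds with $-X$ in place of $X$.
\end{lemma}

\pf Let $\lambda=r^{-2}$. For bounded Borel functions $g$ and $\phi\ge0$, put
$$
U^Z_\phi g(x):=\E\int_0^\infty \exp\Big(-\lambda t-\int_0^t\phi(x+Z_s)ds\Big)g(x+Z_t)\,dt,\qquad U^Z:=U^Z_0 .
$$
We use the bound $U^Z_\phi\phi\le1$ and the resolvent identities
\begin{equation}\label{e:res}
U^Zg=U^Z_\phi g+U^Z(\phi\, U^Z_\phi g)=U^Z_\phi g+U^Z_\phi(\phi\, U^Zg).
\end{equation}

Suppose first that $g\ge0$ is bounded and $U^Bg\le1$. Since $p_t\le2^{d/2}p_s$ for $s\in[t,2t]$, we have $te^{-2\lambda t}P_tg\le2^{d/2}$. As $\|P_tg\|$ is non-increasing in $t$, it follows that $\|P_tg\|\le c(t^{-1}+\lambda)$ for all $t>0$. Also $\|\nabla P_tg\|\le ct^{-1/2}\|P_{t/2}g\|$. Since $\E g(x+X_t)=\E P_tg(x+Y_t)$, we obtain
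\begin{equation}\label{e:pot}
\|U^Xg-U^Bg\|\le c\,\eta(r),
\end{equation}
with $c$ depending only on $d$.

Now let $w:=\lambda U^B_\phi f\ge0$ and $g:=\lambda f-\phi w$. By \eqref{e:res}, $w=U^Bg$, and so $U^B(\phi w)\le U^B(\lambda f)\le1$. Applying \eqref{e:pot} to $\lambda f$ and to $\phi w$, we see that $v:=U^Xg-w$ satisfies $\|v\|\le c\,\eta(r)$. By \eqref{e:res} again,
$$
w+v=U^X_\phi g+U^X_\phi\big(\phi(w+v)\big)=\lambda U^X_\phi f+U^X_\phi(\phi v).
$$
Therefore $\|\lambda U^X_\phi f-\lambda U^B_\phi f\|\le2\|v\|\le c\,\eta(r)$, with a constant independent of $\phi$.

Take $\phi=n\1_G$, where $G$ is the open $\delta$-neighborhood of $K$. A right continuous path that visits $G$ spends positive time there. So $\lambda U^Z_\phi f\to T^Z_rf$ pointwise when we let $n\to\infty$ and then $\delta\to0$. This proves the bound for $X$. The process $-X$ has the same function $\eta$. \qed

In the rest of this section we assume that
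\begin{equation}\label{e:H}
\nu(\{|z|>1\})=0\qquad\hbox{and}\qquad\int|z|^p\,\nu(dz)<\infty\quad\hbox{for every }p>1.
\end{equation}
By the Burkholder--Davis--Gundy inequality, for $t\le1$ and $p\in(1,2]$ we then have
\begin{equation}\label{e:mom}
\E|Y_t|^p\le c(p)\,t,\qquad \E\sup_{s\le t}|X_s|\le c\sqrt t .
\end{equation}
Taking $p=2/(1+\kappa)$, we get $\eta(r)\le c(\kappa)\,r^\kappa$ for every $\kappa\in(0,1)$ and $r>0$.

For independent processes $Z$ and $Z'$, let
$$
q^{Z,Z'}(z;s,t):=\P\big(Z[0,s]\cap(z+Z'[0,t])=\emptyset\big).
$$
This function is non-increasing in $s$ and $t$. Let $X'$ be an independent copy of $X$, and write
$$
q:=q^{-X,X'},\qquad q^0:=q^{B,B'},\qquad q(z,t):=q(z;t,t).
$$
Reflection in the point $z/2$ shows that $q(z;s,t)=q(z;t,s)$. We call $-X$ and $z+X'$ the {\it arms}. Put
$$
A_t:=\big\{(-X)[0,t]\cap(z+X'[0,t])=\emptyset\big\},\qquad V_t:=z+X_t+X_t',
$$
with $A_0$ the whole sample space. Given the arms up to a stopping time $\sigma$, their continuations are, up to translation, a pair of arms with $z$ replaced by $V_\sigma$.

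Applying Lemma \ref{l:comp} with $f=1$ to each arm in turn, with $K$ given by the range of the other, we get for every $\kappa\in(0,1)$
\begin{equation}\label{e:two}
\big|\E\, q(z;\ee_r,\ee_R')-\E\, q^0(z;\ee_r,\ee'_R)\big|\le c(\kappa)\,(r^\kappa+R^\kappa).
\end{equation}
Since $\P(\ee_r\le r^2)=1-e^{-1}$, it follows that
\begin{equation}\label{e:fix}
q(z;r^2,R^2)\le c\,\E\, q^0(z;\ee_r,\ee'_R)+cR^{1/2}\qquad\hbox{for } 0<r\le R.
\end{equation}

In the plane, any exponent larger than $1$ will be enough for our purpose.

\begin{lemma}\label{l:2d}
Suppose that $d=2$ and \eqref{e:H} holds. There is $C_3$ such that for all $z\ne0$ and $t\in(0,1]$,
$$
q(z,t)\le C_3\big(1\wedge(|z|/\sqrt t)\big)^{6/5}.
$$
\end{lemma}

\pf Let $\gamma=6/5$, $L\ge1$ and $s=L^2|z|^2\le1$. By \eqref{e:fix} and Theorem \ref{T:BM}, $\P(A_s)\le c(L^{-5/4}+(L|z|)^{1/2})$. We have $|V_s|^\gamma\le2|z+B_s+B'_s|^\gamma+2|Y_s+Y'_s|^\gamma$. H\"older's inequality for the first term and \eqref{e:mom} for the second give
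$$
\E\big[|V_s|^\gamma;A_s\big]\le c\,|z|^\gamma\Big(L^\gamma\big(L^{-5/4}+(L|z|)^{1/2}\big)^{49/50}+L^2|z|^{2-\gamma}\Big).
$$
Since $\frac54\cdot\frac{49}{50}>\gamma$, we can fix $L$ large and then $\rho\le1/L$ small so that
\begin{equation}\label{e:step}
\E\big[|V_{L^2|z|^2}|^\gamma;\,A_{L^2|z|^2}\big]\le\tfrac12|z|^\gamma\qquad\hbox{for }0<|z|\le\rho .
\end{equation}

By monotonicity we may assume that $t\le L^2\rho^2$. Define $\sigma_0:=0$ and $\sigma_{k+1}:=\sigma_k+L^2|V_{\sigma_k}|^2$. Almost surely $V_{\sigma_k}\neq 0$ for all $k$. Let
$$
m:=\inf\{k\ge0: L^2|V_{\sigma_k}|^2\ge2^{-k-1}t\},\qquad M_k:=2^k|V_{\sigma_k}|^\gamma\1_{A_{\sigma_k}} .
$$
For $k<m$ we have $|V_{\sigma_k}|\le\rho$ and $\sigma_{k+1}<t$. By \eqref{e:step} and the strong Markov property, $M_{k\wedge m}$ is a supermartingale.

On $A_t$ the two arms are at a positive distance from each other up to time $t$. Hence $m<\infty$ on $A_t$, and there
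$$
M_m\ge2^m\big(2^{-m-1}t/L^2\big)^{\gamma/2}\ge\big(t/(2L^2)\big)^{\gamma/2}.
$$
Fatou's lemma yields $q(z,t)\le(2L^2/t)^{\gamma/2}|z|^\gamma$. \qed

When one arm is much longer than the other, we gain a logarithm.

\begin{lemma}\label{l:log}
Suppose that $d=2$ and \eqref{e:H} holds. There is $C_4$ such that for all $z\ne0$ and all sufficiently small $h>0$,
$$
q(z;2h,h^{9/10})\le\frac{C_4}{\log(1/h)}\Big(1\wedge\frac{|z|}{\sqrt h}\Big)^{11/10}\log\Big(2+\frac{|z|}{\sqrt h}\Big).
$$
\end{lemma}

\pf We first recall the proof of the standard estimate
\begin{equation}\label{e:blog}
\E\,q^0(z;\ee_r,\ee_R')\le c\,\frac{\log(2+|z|/r)}{\log(R/r)}\qquad\hbox{for }R\ge2r .
\end{equation}
Condition on the continuum $K:=B[0,\ee_r]-z$, and put $\rho:=r\wedge{\rm diam}\,K$ and $D:=r\vee\max_{y\in K}|y|$. Some orthogonal projection of $K$ is an interval of length at least $\rho$. Lifting its normalized length measure, we get a probability measure $\mu$ on $K$ that gives mass at most $2s/\rho$ to every disc of radius $s$. The kernel $u(x):=\int_0^\infty e^{-t/R^2}p_t(x)dt$ differs from $\pi^{-1}\log^+(R/|x|)$ by at most an absolute constant. Thus
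$$
\|u*\mu\|\le\pi^{-1}\log(R/\rho)+c,\qquad u*\mu(0)\ge\pi^{-1}\log(R/D)-c .
$$
By the strong Markov property, $B'$ hits $K$ before time $\ee_R'$ with probability at least $u*\mu(0)/\|u*\mu\|$. So it misses $K$ with probability at most $(\log(D/\rho)+c)/\log(R/r)$. By scaling, $\E\log(r/\rho)\le c$ and $\E\log(D/r)\le c\log(2+|z|/r)$. This proves \eqref{e:blog}.

Now use the Markov property at time $h$, and then \eqref{e:fix} and \eqref{e:blog} with $r^2=h$ and $R^2=h^{9/10}-h$. We obtain
$$
q(z;2h,h^{9/10})\le\E\big[q(V_h;r^2,R^2);A_h\big]\le\frac{c}{\log(1/h)}\,\E\Big[\log\Big(2+\frac{|V_h|}{\sqrt h}\Big);A_h\Big].
$$
Since $\E|V_h-z|\le c\sqrt h$, the $L^{12}$-norm of the last logarithm is at most $c\log(2+|z|/\sqrt h)$. H\"older's inequality and Lemma \ref{l:2d} finish the proof. \qed

In $\bR^3$ we need the exact exponent, with no loss. We get it by replacing $X$ with $B$ one time scale at a time, as in Lindeberg's proof of the central limit theorem. Let $D_t$ be the sum of the diameters of $X[0,t]$ and $X'[0,t]$.

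\begin{lemma}\label{l:3d}
Suppose that $d=3$ and \eqref{e:H} holds, and write $\xi=\xi_3$. There are $C_5\geq 1$ and $t_0\in(0,1]$ such that for all $z\ne0$,
\begin{align}
q(z,t)&\le C_5\,(|z|/\sqrt t)^\xi &&\hbox{if } t\le1,\label{e:up}\\
q(z,t)&\ge C_5^{-1}(|z|/\sqrt t)^\xi &&\hbox{if } |z|^2\le t\le t_0,\label{e:low}\\
\E[D_t;A_t]&\le C_5\sqrt t\,(|z|/\sqrt t)^\xi &&\hbox{if } t\le1.\label{e:diam}
\end{align}
\end{lemma}

\pf Fix $\kappa\in(\xi,1)$, and let $t_1\in(0,1]$ be a constant to be chosen. Let $Q(z,t)$ be the maximum of $q^{Z,Z'}(z;t,t)$ over all pairs in which each process has the law of $X$, $-X$ or $B$. Put
$$
\Theta:=\sup_{t\le t_1}t^{\xi/2}Q(z,t)<\infty .
$$
For $r^2\le t_1$, let $r_k:=2^{-k}r$, $S:=\sum_{k\ge0}\ee_{r_k}$ and $S':=\sum_{k\ge0}\ee'_{r_k}$, where all the exponential variables are independent. Since $\E S=4r^2/3$, we have $\P(S\vee S'\le4r^2)\ge4/9$. The densities of $S$ and $S'$ are bounded by $r^{-2}$.

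For compact $K$, let $a^Z(K,t):=\P(Z[0,t]\cap K=\emptyset)$, and abbreviate $T^Z_{r_k}$ to $T^Z_{(k)}$. By the Markov property,
$$
\E\,a^Z(K,\ee_{r_0}+\dots+\ee_{r_n})=T^Z_{(n)}\cdots T^Z_{(0)}1(0).
$$
Moreover,
$$
T^Z_{(n)}\cdots T^Z_{(0)}-T^B_{(n)}\cdots T^B_{(0)}
=\sum_{k=0}^nT^Z_{(n)}\cdots T^Z_{(k+1)}\big(T^Z_{(k)}-T^B_{(k)}\big)T^B_{(k-1)}\cdots T^B_{(0)} .
$$
Apply Lemma \ref{l:comp} to each term and let $n\to\infty$. The monotone functions $a^Z(K,\cdot)$ and $a^B(K,\cdot)$ are almost surely continuous at $S$, so
$$
\big|\E\,a^Z(K,S)-\E\,a^B(K,S)\big|\le c\sum_{k\ge0}r_k^\kappa\;\E\,a^Z(K,\ee_{r_{k+1}}).
$$
We use this for $Z$ and then for $Z'$, with $K$ given by the range of the other process. Since $Q(z,t)\le\Theta\,(t\wedge t_1)^{-\xi/2}$, we get for every pair as above
\begin{align}
\big|\E\,q^{Z,Z'}(z;S,S')-\E\,q^0(z;S,S')\big|
&\le c\sum_{k\ge0}r_k^\kappa\,\E\,Q(z,\ee_{r_{k+1}}\wedge\ee'_{r_{k+1}})\nonumber\\
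&\le c\,\Theta\sum_{k\geq 0}r_k^{\kappa-\xi}\le c\,\Theta\, r^{\kappa-\xi}.\label{e:lind}
\end{align}
Here $c$ does not depend on $t_1$. By \eqref{e:lind} and Theorem \ref{T:BM},
$$
Q(z,4r^2)\le c(|z|/r)^\xi+c\,\Theta\, r^{\kappa-\xi}.
$$
Hence $\Theta\le c|z|^\xi+c\,t_1^{\kappa/2}\Theta$. Choosing $t_1$ small gives $\Theta\le c|z|^\xi$, and \eqref{e:up} follows by monotonicity in $t$.

Next let $|z|\le r$. By Theorem \ref{T:BM}, $\E\,q^0(z;S,S')\ge3c_1(|z|/r)^\xi$ for some $c_1>0$. By \eqref{e:lind} and the bound on $\Theta$, we have $\E\,q(z;S,S')\ge2c_1(|z|/r)^\xi$ for all small $r$. On the other hand, for $\theta\in(0,1)$, \eqref{e:up} gives
\begin{align*}
\E\,q(z;S,S')&\le q(z,\theta r^2)+\E\big[q(z,S\wedge S');\,S\wedge S'<\theta r^2\big]\\
&\le q(z,\theta r^2)+c\,\theta^{1-\xi/2}(|z|/r)^\xi .
\end{align*}
Fixing $\theta$ small, we get $q(z,\theta r^2)\ge c_1(|z|/r)^\xi$. This proves \eqref{e:low}.

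Finally, $D_t$ is at most the sum over $j\ge0$ of the oscillations of $X$ and $X'$ on $[2^{-j-1}t,2^{-j}t]$. These oscillations are independent of $A_{2^{-j-1}t}\supset A_t$. By \eqref{e:mom} and \eqref{e:up},
$$
\E[D_t;A_t]\le c\,|z|^\xi\sum_{j\ge0}(2^{-j}t)^{(1-\xi)/2}.
$$
Since $\xi<1$, this proves \eqref{e:diam}. \qed

\section{Sufficiency of the integral tests}

We begin with two other forms of the planar test. For $k\ge1$ and $r>0$, put
\begin{align*}
b_k&:=2^{-k}\,\nu\big(\{2^{-k}<|z|\le2^{-k+1}\}\big),\\
w(r)&:=\int_{|z|\le1}\Big(1\wedge\frac{|z|}r\Big)^{11/10}\log\Big(2+\frac{|z|}r\Big)\nu(dz).
\end{align*}

\begin{lemma}\label{l:test}
For $d=2$, condition \eqref{e:C} is equivalent to each of
$$
\sum_{k\ge1}\frac{b_k^2}{k^2}<\infty\qquad\hbox{and}\qquad\sum_{k\ge1}\frac{4^{-k}w(2^{-k})^2}{k^2}<\infty .
$$
It implies that $\int_{|z|\le1}|z|^p\nu(dz)<\infty$ for every $p>1$.
\end{lemma}

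\pf Since $N$ is monotone, \eqref{e:C} says that $(2^{-k}N(2^{-k})/k)_{k\ge1}\in\ell^2$. Splitting the integral defining $w$ into dyadic shells, we find $\theta\in(0,1)$ such that
$$
b_k\le2^{-k}\big(N(2^{-k})-N(1)\big)\le2^{-k}w(2^{-k})\le c\sum_{l\ge1}\theta^{|k-l|}b_l .
$$
As $l/k\le1+|k-l|$, the equivalences follow from Young's inequality for convolutions. The last assertion holds because $b_k\le ck$. \qed

We will count jumps with the multivariate Mecke formula \cite[Theorem 4.4]{LP}. It says that the expected number of $n$-tuples of distinct jumps of $X$ having a given property equals
\begin{equation}\label{e:mecke}
\int\P\Big(\hbox{the jumps $(s_i,z_i)_{i\le n}$ of }X+\sum_{i=1}^n z_i\1_{[s_i,\infty)}\hbox{ have the property}\Big)\prod_{i=1}^nds_i\,\nu(dz_i).
\end{equation}
Seen backwards from a fixed time, $X$ has the law of $-X$. So if a jump $z$ is added at time $s$, and no other jump is added in $[s-a,s+b]$, then the ranges of the new path over $[s-a,s]$ and $[s,s+b]$ are disjoint with probability $q(z;a,b)$. Events of this kind belonging to non-overlapping time intervals are independent.

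\begin{thm}\label{t:suff}
Suppose that $d\in\{2,3\}$, that \eqref{e:C} holds, and that $\nu(\{|z|>1\})=0$. Then for every $t\in(0,1]$, $X[0,t]$ almost surely has finitely many components. Moreover $\P(X[0,t]\hbox{ is connected})\to1$ as $t\to0$.
\end{thm}

\pf Note that \eqref{e:H} holds. Call $0=s_0<s_1<\dots<s_m<s_{m+1}=t$, with $m\ge1$, a {\it chain} if
$$
X[s_{i-1},s_i]\cap X[s_i,s_{i+1}]=\emptyset\qquad\hbox{for }1\le i\le m .
$$
The times $s_1,\dots,s_m$ of a chain are jump times. The {\it mesh} of the chain is $\min_i(s_{i+1}-s_i)$.

Suppose that $X[0,t]$ has at least $n\ge2$ components. Then it is a union of $n$ disjoint non-empty compact sets. Label each $s\in[0,t)$ by the set that contains $X_s$. The sets are at positive distances from each other and $X$ is c\`adl\`ag, so the label changes only finitely often. Every label occurs, since the sets are relatively open. The times at which the label changes therefore form a chain of mesh at most $t/n$.

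Let $h=4^{-k}$, and let $G_k$ be the event that there is a chain with mesh in $[4h,16h)$. Both assertions follow, the first by the Borel--Cantelli lemma, once we show that
\begin{equation}\label{e:sum}
\sum_{k\ge1}\ \sup_{t\le1}\P(G_k)<\infty .
\end{equation}
Call a jump time $s\in(0,t)$ {\it separating} if $X[s-h,s]\cap X[s,s+h]=\emptyset$. In a chain of mesh at least $4h$, the times $s_1,\dots,s_m$ are separating and at least $4h$ apart. Put $W:=\int q(z,h)\,\nu(dz)$.

\medskip\noindent{\it Case 1}: $d=3$. By \eqref{e:up} and \eqref{e:C}, $W\le ch^{-\xi_3/2}$. On $G_k$, either there is a separating time within $16h$ of $\{0,t\}$, or there are two separating times whose distance lies in $[4h,16h)$. By \eqref{e:mecke},
$$
\P(G_k)\le chW+chW^2\le ch^{1-\xi_3}.
$$
This is summable because $\xi_3<1$.

\medskip\noindent{\it Case 2}: $d=2$. By Lemma \ref{l:2d}, $W\le c\int(|z|/\sqrt h)^{11/10}\nu(dz)\le ch^{-11/20}$. Let $H:=h^{9/10}$, and let $k$ be so large that $16h\le H$ and Lemma \ref{l:log} applies. Consider a shortest interval of the chain and its neighbors. On $G_k$ one of the following occurs.
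\begin{description}
\item{(a)} There is a separating time within $H$ of $\{0,t\}$.
\item{(b)} There are three separating times, at least $4h$ apart, in an interval of length $2H$.
\item{(c)} There are jump times $s<s'$ in $(0,t)$ with $4h\le s'-s<16h$ such that
$$
X[s-H,s]\cap X[s,s+2h]=\emptyset\quad\hbox{and}\quad X[s'-2h,s']\cap X[s',s'+H]=\emptyset .
$$
\end{description}
Indeed, if (a) fails, then the first and last intervals of the chain are longer than $H$. The shortest interval then has two neighbors. We have (b) if one of them is shorter than $H$, and (c) otherwise.

By \eqref{e:mecke}, the probability of (a) is at most $cHW\le ch^{7/20}$, and that of (b) is at most $cH^2W^3\le ch^{3/20}$. By \eqref{e:mecke} and Lemma \ref{l:log}, the probability of (c) is at most
$$
ch\Big(\int q(z;2h,H)\,\nu(dz)\Big)^2\le c\,\frac{4^{-k}w(2^{-k})^2}{k^2}.
$$
Lemma \ref{l:test} now gives \eqref{e:sum}. \qed

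\noindent{\bf Proof of Theorem \ref{t:main}(i).} Fix $t>0$ and $\eps\in(0,1)$. Let $X^\circ$ be the process obtained from $X$ by removing the jumps larger than $\eps/3$. It is independent of the removed jumps. Its range over any fixed interval of length at most $1$ almost surely has finitely many components, and $X^\circ[0,s]$ is connected with probability tending to $1$ as $s\to0$. For $d=2,3$ this is Theorem \ref{t:suff}, and for $d\ge4$ it is clear because $\nu$ is finite.

Divide $[0,t]$ at the times of the removed jumps and at the multiples of $1/n$. On each resulting interval $[a,b]$, the set $X[a,b]$ is a translate of $X^\circ[a,b]$. By independence it almost surely has finitely many components. For large $n$, all these sets have diameter less than $\eps$. Thus, almost surely, for every rational $\eps>0$ the set $X[0,t]$ is a finite union of connected sets of diameter less than $\eps$. By Sierpi\'nski's theorem \cite[Theorem 8.4]{N}, a compact metric space with this property is locally connected. Its components are open, so there are finitely many of them, and each is a Peano continuum.

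As $s\to0$, the processes $X$ and $X^\circ$ agree on $[0,s]$ with probability tending to $1$. Hence $\P(X[0,s]\hbox{ is connected})\to1$. Since $X$ almost surely does not jump at the multiples of $t/n$,
$$
\P(X[0,t]\hbox{ is connected})\ge\P(X[0,t/n]\hbox{ is connected})^n ,
$$
and the right side is positive for large $n$. \qed

\section{Necessity of the integral tests}

We first give some estimates for hitting small balls. They hold for every L\'evy measure. Let
$$
\sigma_r^x:=\inf\{t\ge0:|x+X_t|<3r\}.
$$
Replacing $x$ by $-x$ shows that the estimates also hold for $-X$.

\begin{lemma}\label{l:ball}
There is $C_6\ge1$ with the following properties.
\begin{description}
\item{\rm (i)} If $d=2$, $\delta,r\in(0,1/2]$ and $|x|\ge\delta$, then
$$\P(\sigma_r^x\le1)\le C_6\,\frac{\log(1/\delta)}{\log(1/r)}.$$
\item{\rm (ii)} If $d=2$, there is $M\in\{4,8,16,\dots\}$ such that for all small $r$, all $x$ with $Mr\le|x|\le5Mr$ and all $\delta>0$,
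$$
\P(\sigma^x_r\ge\delta)\ge\frac1{C_6\log(1/r)}-\delta .
$$
\item{\rm (iii)} If $d=3$ and $0<T<1$, then $X[T,1]$ meets any given closed ball of radius $r$ with probability at most $C_6\,r/\sqrt T$.
\end{description}
\end{lemma}

\pf Put
$$
u_r(x):=\E\int_0^\infty e^{-t}p_{r^2}(x+X_t)\,dt=\int_0^\infty e^{-t}\,\E\,p_{t+r^2}(x+Y_t)\,dt,\qquad m_r:=\inf_{|y|\le3r}u_r(y).
$$
By the strong Markov property,
\begin{equation}\label{e:hit}
\E\exp(-\sigma_r^x)\le u_r(x)/m_r .
\end{equation}
By \eqref{e:Y}, there is $t_1>0$ with $\P(|Y_t|\le\sqrt t)\ge1/2$ for $t\le t_1$. Hence $m_r\ge c\int_0^{t_1}(t+r^2)^{-d/2}dt$. It follows that $m_r$ is comparable to $\log(1/r)$ when $d=2$ and $r\le1/2$, and that $m_r\ge c/r$ when $d=3$ and $r\le1$.

(i) For $|x|\ge\delta$, \eqref{e:Y} gives
$$
\E\,p_{t+r^2}(x+Y_t)\le\sup_{|y|\ge\delta/2}p_{t+r^2}(y)+\frac{\P(|Y_t|>\delta/2)}{2\pi t}\le c\,\delta^{-2}.
$$
We use this bound for $t\le\delta^2$, and the bound $(2\pi t)^{-1}$ for $t>\delta^2$. We get $u_r(x)\le c\log(1/\delta)$, and (i) follows from \eqref{e:hit}.

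(ii) Let $|y|\le3r$ and $Mr\le|x|\le5Mr$. Since $\|\nabla p_t\|\le ct^{-3/2}$, the times $t\ge M^2r^2$ contribute at most an absolute constant to $|u_r(y)-u_r(x)|$. The remaining times contribute to $u_r(y)-u_r(x)$ the amount
$$
\int_0^{M^2}e^{-r^2s}\,\E\Big[p_{s+1}\Big(\frac{y+Y_{r^2s}}r\Big)-p_{s+1}\Big(\frac{x+Y_{r^2s}}r\Big)\Big]ds .
$$
By \eqref{e:Y}, for fixed $M$ and $r\to0$ this equals
$$
\int_0^{M^2}\big(p_{s+1}(y/r)-p_{s+1}(x/r)\big)\,ds+o(1),
$$
uniformly in $x$ and $y$. Here $p_{s+1}(y/r)\ge c/(s+1)$ and $p_{s+1}(x/r)\le M^{-2}$. So we can fix $M$ such that $m_r-u_r(x)\ge1$ for all small $r$. Then \eqref{e:hit} gives
$$
\delta+\P(\sigma_r^x\ge\delta)\ge1-\E\exp(-\sigma_r^x)\ge1/m_r .
$$

(iii) We may assume that $r\le1$. For every $x$,
$$
\E\,u_r(x+X_T)\le\int_0^\infty(2\pi(t+T))^{-3/2}dt\le c/\sqrt T .
$$
Now use the Markov property at time $T$ and \eqref{e:hit}. \qed

\begin{thm}\label{t:plane}
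If $d=2$ and \eqref{e:C} fails, then $X[0,1]$ almost surely has infinitely many components.
\end{thm}

\pf A space with finitely many components has finitely many subsets that are both open and closed. We will find arbitrarily many such subsets of $X[0,1]$.

Let $M$ be as in Lemma \ref{l:ball}(ii). For large $k$ put $r_k=2^{-k}$, $h_k=4^{-k}$ and $\delta_k=k^{-6}$. A {\it $k$-jump} is a jump $z$ with $2Mr_k<|z|\le4Mr_k$. Let $\nu_k$ be the rate of $k$-jumps and let $\mu_k:=h_k\nu_k^2$. Then $h_k\nu_k\to0$, and by Lemma \ref{l:test},
\begin{equation}\label{e:div}
\sum_k\mu_k/k^2=\infty .
\end{equation}
A {\it $k$-cell} is an interval $I=[jh_k,(j+1)h_k]\subset[1/4,3/4]$, where $j$ is an integer.

\medskip\noindent{\it Step 1: isolated pieces.} For a $k$-cell $I$, let $E_I^0$ be the event that there are exactly two $k$-jumps in $I$, at times $s_1<s_2$, and that $X$ with its $k$-jumps removed has oscillation at most $r_k$ on $I$. The latter process is independent of the $k$-jumps. It has the same increments as $X$ on $I$ with probability tending to $1$. So \eqref{e:Y} gives
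$$
\P(E^0_I)\ge c\,(h_k\nu_k)^2 .
$$
On $E^0_I$, the piece $X[s_1,s_2]$ lies within distance $r_k$ of $y:=X_{s_1}$. At all times in $I\setminus[s_1,s_2)$, the distance from $X$ to $y$ is between $Mr_k$ and $5Mr_k$.

Let $\widehat I$ be the open $\delta_k$-neighborhood of $I$. Let $E_I$ be the event that $E^0_I$ occurs and $|X_s-y|\ge3r_k$ for all $s\in\widehat I\setminus I$. Define $E_I^*\subset E_I$ in the same way, with $\delta_k$ replaced by $1$. The event $E_I$ depends only on the increments of $X$ in $\widehat I$. On $E^*_I$, the piece $X[s_1,s_2]$ is open and closed in $X[0,1]$, and it is first visited at time $s_1$. Different cells, at the same or at different levels, therefore give different sets.

Given the increments in $I$, the paths after and before $I$ are independent and evolve as $X$ and $-X$. By Lemma \ref{l:ball}(ii), $\P(\sigma^x_{r_k}\ge\delta_k)\ge c/k$ for $Mr_k\le|x|\le5Mr_k$. Hence
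\begin{equation}\label{e:first}
a_k:=\sum_{k\text{-cells } I}\P(E_I)\ge c\,\mu_k/k^2 .
\end{equation}
For the same $x$, the Markov property at time $\delta_k$ and Lemma \ref{l:ball}(i) give
$$
\P(\delta_k\le\sigma^x_{r_k}\le1)\le\P(|x+X_{\delta_k}|<\delta_k)+c\,\frac{\log k}k\,\P(\sigma^x_{r_k}\ge\delta_k)\le c\,\frac{\log k}k\,\P(\sigma^x_{r_k}\ge\delta_k).
$$
In the last step we used that the density of $X_{\delta_k}$ is at most $(2\pi\delta_k)^{-1}$. Consequently
\begin{equation}\label{e:star}
\P(E_I\setminus E_I^*)\le c\,\frac{\log k}{k}\,\P(E_I).
\end{equation}

\medskip\noindent{\it Step 2: correlations.} Let $I$ be a $k$-cell and $J\ne I$ an $l$-cell, with $l\ge k$. If $\widehat I\cap\widehat J=\emptyset$, then $E_I$ and $E_J$ are independent. In general, $E_I$ implies one of two events.

The first is that there are two $k$-jumps in $I\setminus\widehat J$. This event is independent of $E_J$ and has probability at most $(h_k\nu_k)^2$.

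The second is that there is a $k$-jump in $I\cap\widehat J$ and another one in $I$. This has probability at most $|I\cap\widehat J|\,h_k\nu_k^2$. It is independent of the $l$-jumps in $J$, because either $k\ne l$ or the cells do not overlap.

For fixed $J$, at most $c\,\delta_k/h_k$ of the $k$-cells satisfy $\widehat I\cap\widehat J\ne\emptyset$. Summing over all such pairs and using \eqref{e:first}, we get
\begin{equation}\label{e:cov}
\sum_{I\ne J,\ \widehat I\cap\widehat J\ne\emptyset}\P(E_I\cap E_J)\le c\,\delta_k\mu_ka_l+c\,\delta_l\mu_k\mu_l\le c\,k^{-2}a_ka_l .
\end{equation}

\medskip\noindent{\it Step 3: conclusion.} For large $n$, use \eqref{e:div} and \eqref{e:first} to choose $n'$ with $\sum_{k=n}^{n'}a_k\ge n$. Let $Z_n$ and $Z_n^*$ be the numbers of cells of levels $n,\dots,n'$ for which $E_I$ and $E_I^*$ occur, respectively. By \eqref{e:cov},
$$
{\rm Var}(Z_n)\le\E Z_n+c\,n^{-2}(\E Z_n)^2 .
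$$
By \eqref{e:star}, $\E[Z_n-Z_n^*]=o(\E Z_n)$. Thus $Z_n^*/\E Z_n\to1$ in probability, while $\E Z_n\ge n$. Since $X[0,1]$ has at least $Z_n^*$ subsets that are open and closed, the theorem is proved. \qed

In higher dimensions we use single jumps. Call $s\in(0,T)$ a {\it $T$-cut time} if $X[0,s]\cap X[s,T]=\emptyset$. Such a time is necessarily a jump time. Let $F_T$ be the event that there are $T$-cut times arbitrarily close to $0$. These events increase as $T$ decreases. Put $F:=\bigcup_{n\ge1}F_{1/n}$.

\begin{lemma}\label{l:01}
If $\P(F)>0$, then $X[0,1]$ almost surely has infinitely many components.
\end{lemma}

\pf By Blumenthal's zero-one law, $\P(F)=1$. Let $0<T<1$. Apply Lemma \ref{l:ball}(i) to the first two coordinates of $X$ after time $T$, and let $r\to0$. This shows that $0\notin X[T,1]$ almost surely. Since $X[0,s]$ shrinks to $\{0\}$ as $s\to0$, every sufficiently small $T$-cut time is a $1$-cut time. Hence $\P(F_1)=1$. Different $1$-cut times $s$ give different open and closed subsets $X[0,s]$ of $X[0,1]$. \qed

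\begin{thm}\label{t:high}
Suppose that $d\ge3$, that \eqref{e:H} holds and that \eqref{e:C} fails. Then $\P(F)>0$.
\end{thm}

\pf It is enough to find $T\in(0,1]$ and $c>0$ such that, for all small $t$, there is a $T$-cut time in $(0,2t]$ with probability at least $c$.

\medskip\noindent{\it Case 1}: $d\ge4$. By Theorem \ref{T:BM} and \eqref{e:two}, for $z\ne0$ and $\theta\in(0,1)$,
$$
1-c\,r^{1/2}\le\E\,q(z;\ee_r,\ee_r')\le q(z,\theta r^2)+2\theta .
$$
So there is $T\in(0,1]$ such that $q(z,T)\ge7/8$ for all $z\ne0$. Let $t<T$. The number of jumps larger than $\eps$ in $(0,t)$ is Poisson with mean $tN(\eps)$, and $N(\eps)\to\infty$ as $\eps\to0$. By \eqref{e:mecke}, the expected number of these jumps that do not occur at $T$-cut times is at most $tN(\eps)/8$. With probability at least $3/4$ there are at most $tN(\eps)/2$ of them. Letting $\eps\to0$, we see that $(0,t)$ contains a $T$-cut time with probability at least $3/4$.

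\medskip\noindent{\it Case 2}: $d=3$. Write $\xi=\xi_3$. We first show that for all small $t$,
\begin{equation}\label{e:esc}
q(z;t,1)\ge c\,(|z|/\sqrt t)^\xi\qquad\hbox{for }0<|z|\le\sqrt t .
\end{equation}
Let $\Lambda\ge2$ and $\Lambda t<t_0$. Condition on both arms up to time $t$. The set $(-X)[0,t]$ lies in a closed ball of radius $D_t$. By Lemma \ref{l:ball}(iii), it meets $z+X'[\Lambda t,1]$ with conditional probability at most $cD_t/\sqrt{\Lambda t}$. So by \eqref{e:low} and \eqref{e:diam},
$$
q(z;t,1)\ge q(z,\Lambda t)-\frac{c\,\E[D_t;A_t]}{\sqrt{\Lambda t}}\ge\big(C_5^{-1}\Lambda^{-\xi/2}-c\,\Lambda^{-1/2}\big)\Big(\frac{|z|}{\sqrt t}\Big)^\xi .
$$
Since $\xi<1$, fixing $\Lambda$ large proves \eqref{e:esc}.

Let $Z$ be the number of $1$-cut times in $[t,2t]$ at which the size of the jump lies in $(\eps,\sqrt t\,]$. Put
$$
J:=\int_{\eps<|z|\le\sqrt t}|z|^\xi\,\nu(dz).
$$
For fixed $t$ we have $J\to\infty$ as $\eps\to0$. For $s\in[t,2t]$ we have $q(z;s,1-s)\ge q(z;2t,1)$. So \eqref{e:mecke} and \eqref{e:esc} give
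\begin{equation}\label{e:EZ}
\E Z\ge c\,J\,t^{1-\xi/2}.
\end{equation}

To bound the second moment, add jumps $z_1$ and $z_2$ at times $s_1$ and $s_2=s_1+2u$ in $[t,2t]$. For $i=1,2$, let $H_i$ be the event that the ranges of the new path over $[s_i-u,s_i]$ and $[s_i,s_i+u]$ are disjoint. Let $D^{(i)}$ be the sum of the diameters of these two ranges. The pairs $(H_1,D^{(1)})$ and $(H_2,D^{(2)})$ are independent. The increment $\zeta$ of the new path over $[s_1-u,s_2+u]$ satisfies
$$
|\zeta|^\xi\le|z_1|^\xi+|z_2|^\xi+u^{\xi/2}\Big(1+\frac{D^{(1)}+D^{(2)}}{\sqrt u}\Big).
$$
By \eqref{e:up} and \eqref{e:diam},
$$
\E\big[|\zeta|^\xi;H_1\cap H_2\big]\le|z_1|^\xi q(z_2,u)+|z_2|^\xi q(z_1,u)+c\,\frac{|z_1|^\xi|z_2|^\xi}{u^{\xi/2}}\le c\,\frac{|z_1|^\xi|z_2|^\xi}{u^{\xi/2}} .
$$
If $s_1$ and $s_2$ are both $1$-cut times, then $H_1\cap H_2$ occurs, and the ranges over $[s_1-u-t/2,\,s_1-u]$ and $[s_2+u,\,s_2+u+t/2]$ are disjoint. Given the increments in $[s_1-u,s_2+u]$, the last event has probability $q(\zeta,t/2)\le c\,|\zeta|^\xi t^{-\xi/2}$. Hence both times are $1$-cut times with probability at most $c\,|z_1|^\xi|z_2|^\xi(ut)^{-\xi/2}$. By \eqref{e:mecke} and \eqref{e:EZ},
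$$
\E[Z(Z-1)]\le c\,J^2t^{2-\xi}\le c\,(\E Z)^2 .
$$
Choose $\eps$ so small that $\E Z\ge1$. Then $\P(Z>0)\ge(\E Z)^2/\E[Z^2]\ge c$, with $c$ independent of $t$. \qed

\noindent{\bf Proof of Theorem \ref{t:main}(ii).} By scaling we may take $t=1$. For $d=2$ the assertion is Theorem \ref{t:plane}. Let $d\ge3$.

Suppose first that $\int_{|z|\le1}|z|^p\nu(dz)=\infty$ for some $p>1$. Then the same is true for the L\'evy measure of the projection of $X$ onto some coordinate plane. By Lemma \ref{l:test} and Theorem \ref{t:plane}, the range of this projection almost surely has infinitely many components. This range is a continuous image of $X[0,1]$, so $X[0,1]$ has infinitely many components as well.

Otherwise, let $X^\circ$ be the process obtained by removing the jumps larger than $1$. It satisfies \eqref{e:H} and does not satisfy \eqref{e:C}. The processes $X$ and $X^\circ$ agree on an initial time interval, so the event $F$ is the same for both. By Theorem \ref{t:high}, $\P(F)>0$. Lemma \ref{l:01}, applied to $X$, completes the proof. \qed

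\end{document}
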